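\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\be}{\bs{\beta}}
\newcommand{\ga}{\bs{\gamma}}
\newcommand{\eps}{\bs{\epsilon}}
\newcommand{\te}{\bs{\theta}}
\newcommand{\e}{\bs{e}}
\newcommand{\p}{\bs{p}}
\newcommand{\q}{\bs{q}}
\newcommand{\cc}{\bs{c}}
\newcommand{\uu}{\bs{u}}
\newcommand{\zero}{\bs{0}}
\newcommand{\one}{\bs{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
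\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Val}{Val}

\title{Embedding dimension and multiplicity of good semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maugeri and Zito conjectured that a local good semigroup of $\N^2$, with maximal
ideal $M$ and smallest nonzero element $\e$, has maximal embedding dimension if and only if
$M+M=\e+M$. We prove this conjecture and determine how far it extends to $\N^d$. For every
$d$, the embedding dimension is at most the multiplicity, and equality forces $M+M=\e+M$.
The reverse implication holds for $d\le2$ and for value semigroups of curves with any number
of branches, and it fails for every $d\ge3$. The main tool is an analogue of Nakayama's lemma
for good semigroups.
\end{abstract}

\noindent\emph{Keywords:} good semigroup, embedding dimension, multiplicity, curve
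singularity.\\
\emph{Mathematics Subject Classification 2020:} 20M14, 20M25, 13H10, 14H20.

\section*{Introduction}

The orders of vanishing of functions along the $d$ branches of a reduced curve singularity
form a submonoid of $\N^d$, the \emph{value semigroup} of the curve. Barucci, D'Anna and
Fr\"oberg \cite{BDF} called \emph{good semigroups} the submonoids of $\N^d$ that satisfy three
basic properties of value semigroups. For $d=1$ they are the numerical semigroups. For $d\ge2$
some of them do not come from any ring, so statements about them require combinatorial
proofs.

One of the first facts about a one-dimensional Cohen--Macaulay local ring $(R,\m)$ is that its
embedding dimension does not exceed its multiplicity \cite{Ab}. If $x$ generates a minimal
reduction of $\m$, the two numbers agree exactly when $\m^2=x\m$ (see \cite{Sa}). Numerical
semigroups behave in the same way: the number of minimal generators is at most the
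multiplicity $e$, with equality exactly when $M+M=e+M$, where $M$ is the set of nonzero
elements (see \cite{RG}).

For $d\ge2$ even the definition of embedding dimension is delicate, because a good semigroup
is not a finitely generated monoid. Finite sets that determine it were studied in
\cite{DGMT} and, for value semigroups, in \cite{CH}, but their size can exceed the
multiplicity. Maugeri and Zito \cite{MZ} proposed to count \emph{systems of representatives}
instead. These are sets $\eta$ of irreducible absolute elements such that $S$ is minimal
among the good semigroups containing $\eta$. The embedding dimension $\edim(S)$ is the least
size of such a set.

Let $S\subseteq\N^2$ be a local good semigroup, let $M=S\setminus\{\zero\}$ and let
$\e=(e_1,e_2)$ be the minimum of $M$. Using the Ap\'ery set introduced in \cite{DGM}, Maugeri
and Zito proved that $\edim(S)\le e_1+e_2$. They showed that equality holds if $M+M=\e+M$,
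and in particular for Arf semigroups \cite[Corollary 50]{MZ}. They conjectured that
\begin{equation}\label{conj}\tag{$*$}
\edim(S)=e_1+e_2\quad\text{if and only if}\quad M+M=\e+M .
\end{equation}
Later, Casabella and D'Anna \cite{CD} took the condition $M-M=M-\e$, which is equivalent to
the right-hand side of \eqref{conj}, as their definition of maximal embedding dimension. The
conjecture thus asks whether the two notions in use coincide. The difficulty is that, unlike
in a ring, there is no vector space $\m/\m^2$ in which to discard a superfluous generator.
Moreover $M+M$ need not be a good ideal, and an intersection of good semigroups need not be
good.

We prove \eqref{conj}, and we settle the corresponding question for every number of
branches. Write $|\e|=e_1+\dots+e_d$ for the multiplicity of a local good semigroup
$S\subseteq\N^d$. Our results are the following.

\begin{itemize}
\item For every $d$ we have $\edim(S)\le|\e|$. If $\edim(S)=|\e|-r$, then every sum of $r+2$
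elements of $M$ lies in $\e+M$ (Theorem \ref{upper}). The case $r=0$, $d=2$ is the implication
of \eqref{conj} that was open.
\item If $d\le2$, or if $S$ is the value semigroup of a curve over an infinite field, then
$\edim(S)=|\e|$ if and only if $M+M=\e+M$ (Theorem \ref{main}).
\item For every $d\ge3$ there are local good semigroups with $M+M=\e+M$ and with
$|\e|-\edim(S)$ arbitrarily large (Theorem \ref{counter}).
\end{itemize}

The article is organized in four sections. Section 1 contains the definitions and describes
how lengths are computed by counting steps along a lattice path. In Section 2 we prove the
analogue of Nakayama's lemma: if a good subsemigroup of $S$ is proper, then the first step of
any path at which it falls behind $S$ is not accounted for by $M+M$. Hence every path produces
a system of representatives. In Section 3 we obtain lower bounds for the embedding dimension
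from spaces of power series. Finally, in Section 4, we prove the three results above, the
first one by choosing a path through a given element of $(M+M)\setminus(\e+M)$.

\section{Good semigroups and systems of representatives}

Let $I=\{1,\dots,d\}$, let $\uu_1,\dots,\uu_d$ be the unit vectors of $\N^d$ and let
$\one=\uu_1+\dots+\uu_d$. We put $\ol\N=\N\cup\{\infty\}$ and order $\ol\N^d$ componentwise.
The infimum of $\al$ and $\be$ is denoted by $\al\wedge\be$, and $\al\ll\be$ means that
$\alpha_i<\beta_i$ for all $i\in I$. We call $E\subseteq\N^d$ a \emph{good set} if it has the
following properties.

\begin{itemize}
\item[(G1)] If $\al,\be\in E$, then $\al\wedge\be\in E$.
\item[(G2)] If $\al,\be\in E$ are distinct and $\alpha_i=\beta_i$, then some $\eps\in E$
satisfies $\eps\ge\al\wedge\be$, $\epsilon_i>\alpha_i$, and
$\epsilon_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\ne\beta_j$.
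\item[(G3)] $\cc+\N^d\subseteq E$ for some $\cc\in\N^d$.
\end{itemize}

A \emph{good semigroup} is a good set that is a submonoid of $\N^d$. It is \emph{local} if all
the components of its nonzero elements are positive. From now on $S$ is a local good
semigroup and $M=S\setminus\{\zero\}$. By (G1), $M$ has a minimum $\e$. Both $M$ and $\e+M$
are good sets. We write $nM$ for the set of sums of $n$ elements of $M$. Conversely, if $E$ is
a good set whose elements have positive components, then $E\cup\{\zero\}$ is a good set.

It is convenient to allow infinite components. For a good set $E$ and $\cc$ as in (G3), let
\[
\ol E=\{\al\in\ol\N^d\mid \al\wedge\q\in E\text{ for all }\q\in\cc+\N^d\}.
\]
By (G1), it is enough to check the condition for all sufficiently large $\q$. In particular
$\ol E$ does not depend on $\cc$.

\begin{oss}\label{closure}
The following facts are immediate.
\begin{enumerate}
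\item $\ol E\cap\N^d=E$, the set $\ol E$ is closed under $\wedge$, and $E\subseteq F$ implies
$\ol E\subseteq\ol F$.
\item $\ol E$ is a closed subset of the compact space $\ol\N^d$. Every non-empty closed subset
of $\ol\N^d$ has a maximal element, obtained by maximizing the components one at a time.
\item $\ol S=\ol M\cup\{\zero\}$, and $\ol S$ is closed under addition.
\end{enumerate}
\end{oss}

The next definition is the one of \cite{MZ} when $d=2$. We use it for all $d$.

\begin{defi}
An element $\al\ne(\infty,\dots,\infty)$ of $\ol E$ is \emph{absolute} if it is not the infimum
of two elements of $\ol E\setminus\{\al\}$. An element of $\ol M$ is \emph{irreducible} if it
does not lie in $\ol M+\ol M$. We denote by $I_A(S)$ the set of irreducible absolute elements
of $\ol M$.

A subset $\eta\subseteq I_A(S)$ is a \emph{system of representatives} of $S$ if the only good
semigroup $T\subseteq S$ with $\eta\subseteq\ol T$ is $T=S$. The \emph{embedding dimension}
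$\edim(S)$ is the least cardinality of a system of representatives.
\end{defi}

For $d=1$ the set $I_A(S)$ is the minimal system of generators, and $\edim(S)$ is the usual
embedding dimension. In general, the existence of finite systems of representatives will
follow from Corollary \ref{pathbound}.

\begin{defi}
A \emph{step} is a pair $(\p,i)\in\N^d\times I$, regarded as the move from $\p$ to
$\p+\uu_i$. A \emph{path} is a sequence of consecutive steps. A path is \emph{complete} if it
starts at $\zero$ and has infinitely many steps in each of the $d$ directions.

An element $\al\in\ol\N^d$ \emph{witnesses} $(\p,i)$ if $\al\ge\p$ and $\alpha_i=p_i$. A set
witnesses a step if one of its elements does.
\end{defi}

\begin{oss}\label{truncate}
If $\al$ witnesses $(\p,i)$ and $\q\gg\p$, then $\al\wedge\q$ witnesses $(\p,i)$. If $\al+\be$
witnesses $(\p,i)$, then so does $(\al\wedge\q)+(\be\wedge\q)$. Therefore $E$ and $\ol E$
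witness the same steps, and the same is true of $M+M$ and $\ol M+\ol M$.
\end{oss}

The following lemma is a form of the well-known distance function of good ideals (see
\cite{DA,BDF,KST}, and \cite{De} for this formulation). We include the short proof.

\begin{lem}\label{length}
Let $E$ be a good set and $\p\in\N^d$. All paths from $\zero$ to $\p$ contain the same number
of steps witnessed by $E$.
\end{lem}

\begin{proof}
Any two such paths are connected by exchanges of two consecutive steps. So it suffices to
compare the two paths from a point $\q$ to $\q+\uu_i+\uu_j$, where $i\ne j$. Define
$a,b,w\in\{0,1\}$ by requiring that they equal $1$ exactly when $E$ contains an element
$\al\ge\q$ such that, respectively,
\[
\alpha_i=q_i,\ \alpha_j>q_j;\qquad \alpha_i>q_i,\ \alpha_j=q_j;\qquad
\alpha_i=q_i,\ \alpha_j=q_j .
\]
The two paths contain $\max(w,a)+b$ and $\max(w,b)+a$ witnessed steps. These numbers agree if
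$w=0$. If $w=a=1$, then (G2) applied to the index $i$ gives $b=1$. By symmetry, $w=1$ implies
$a=b$, and the numbers agree again.
\end{proof}

We denote this number by $h_E(\p)$. If $E\subseteq F$ are good sets, then $h_F(\p)-h_E(\p)$
counts the steps of any path from $\zero$ to $\p$ that are witnessed by $F$ and not by $E$. In
particular $h_F-h_E$ is nonnegative and nondecreasing.

\begin{lem}\label{count}
We have $h_M(\p)-h_{\e+M}(\p)=|\e|$ for all sufficiently large $\p$. Hence every complete path
has exactly $|\e|$ steps that are witnessed by $M$ and not by $\e+M$.
\end{lem}

\begin{proof}
Choose $\cc$ with $\cc+\N^d\subseteq M$ and let $\p\ge\cc+\e$. No step of a path from $\zero$
to $\e$ is witnessed by $\e+M$. Moreover $\e+M$ witnesses $(\q+\e,i)$ if and only if $M$
witnesses $(\q,i)$. Thus $h_{\e+M}(\p)=h_M(\p-\e)$. Each of the $|\e|$ steps of a path from
$\p-\e$ to $\p$ is witnessed by its starting point, which lies in $M$. Therefore
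$h_M(\p)-h_M(\p-\e)=|\e|$.
\end{proof}

\section{A Nakayama lemma for good semigroups}

Our aim in this section is to recognize when a good subsemigroup of $S$ is the whole of $S$.
We first show that one numerical equality, at a single point $\p$, makes two nested good sets
agree below $\p$.

\begin{lem}\label{agree}
Let $E\subseteq F$ be good sets with $h_E(\p)=h_F(\p)$. For every $\al\in F$ there is
$\al'\in E$ such that $\al'\wedge\p=\al\wedge\p$. In particular, every $\al\in F$ with
$\al\ll\p$ belongs to $E$.
\end{lem}

\begin{proof}
Put $\q=\al\wedge\p$ and $J=\{i\in I\mid q_i<p_i\}$. For $i\in J$, the step $(\q,i)$ is
witnessed by $\al$ and lies on a path from $\zero$ to $\p$. Since $h_E(\p)=h_F(\p)$, it is
also witnessed by some $\be^{(i)}\in E$. By (G3) we can choose $\be^{(0)}\in E$ with
$\be^{(0)}\ge\p$.

Let $\al'\in E$ be the infimum of $\be^{(0)}$ and of the $\be^{(i)}$, $i\in J$. Then
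$\al'\ge\q$. We have $\alpha'_i=q_i$ for $i\in J$, and $\alpha'_i\ge q_i=p_i$ for $i\notin J$.
Hence $\al'\wedge\p=\q$. If $\al\ll\p$, then $J=I$ and $\al'=\al$.
\end{proof}

\begin{defi}
A step is \emph{primitive} for $S$ if it is witnessed by $M$ and not by $M+M$. For a complete
path $\pi$, we denote by $\nu(\pi)$ the number of its primitive steps.
\end{defi}

Since $\e+M\subseteq M+M\subseteq M$, Lemma \ref{count} gives
\begin{equation}\label{nu}
\nu(\pi)=|\e|-\#\{\text{steps of $\pi$ witnessed by $M+M$ and not by $\e+M$}\}.
\end{equation}
The set $M+M$ need not be good, so $\nu(\pi)$ is not covered by Lemma \ref{length}. The next
theorem holds for every path, and this leaves us free to choose a convenient one.

\begin{teo}\label{nakayama}
Let $T\subsetneq S$ be a good semigroup and let $\pi$ be a complete path. Then $\pi$ has a
primitive step $(\p,i)$ that is not witnessed by $T$ and satisfies $h_T(\p)=h_S(\p)$.
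\end{teo}

\begin{proof}
Choose $\ga\in S\setminus T$ and a point $\q\gg\ga$ of $\pi$. By Lemma \ref{agree} we have
$h_T(\q)<h_S(\q)$. So there is a first step $(\p,i)$ of $\pi$ that is witnessed by $S$ and not
by $T$, and it satisfies $h_T(\p)=h_S(\p)$. Since $\zero\in T$, this step is witnessed by $M$.

Suppose that it is witnessed by $\al+\be$, with $\al,\be\in M$. By Lemma \ref{agree} there are
$\al',\be'\in T$ with $\al'\wedge\p=\al\wedge\p$ and $\be'\wedge\p=\be\wedge\p$. Then
\[
(\al'+\be')\wedge\p=\big((\al\wedge\p)+(\be\wedge\p)\big)\wedge\p=(\al+\be)\wedge\p=\p ,
\]
that is, $\al'+\be'\ge\p$. As $S$ is local, $\alpha_i$ and $\beta_i$ are positive. Their sum
is $p_i$, so both are smaller than $p_i$. It follows that $\alpha'_i=\alpha_i$ and
$\beta'_i=\beta_i$. Thus $\al'+\be'\in T$ witnesses $(\p,i)$, a contradiction. Hence $(\p,i)$
is primitive.
\end{proof}

\begin{lem}\label{witness}
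Every primitive step is witnessed by an element of $I_A(S)$.
\end{lem}

\begin{proof}
The elements of $\ol M$ that witness a primitive step $(\p,i)$ form a non-empty closed set.
Let $\al$ be a maximal element of this set. If $\al=\be\wedge\ga$ with $\be,\ga\in\ol M$, then
one of the two, say $\be$, has $i$-th component $p_i$. So $\be$ is a witness with
$\be\ge\al$, and $\be=\al$. Hence $\al$ is absolute. It is irreducible because
$\ol M+\ol M$ does not witness $(\p,i)$, by Remark \ref{truncate}.
\end{proof}

\begin{cor}\label{pathbound}
Let $\pi$ be a complete path. Choose a witness in $I_A(S)$ for each primitive step of $\pi$.
These elements form a system of representatives of $S$. In particular
$\edim(S)\le\nu(\pi)\le|\e|$.
\end{cor}

\begin{proof}
If $T\subseteq S$ is a good semigroup and $\ol T$ contains the chosen elements, then $T$
witnesses all primitive steps of $\pi$. By Theorem \ref{nakayama}, $T=S$. The last inequality
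is \eqref{nu}.
\end{proof}

\begin{ex}
The value semigroup of the plane curve $x(y^2-x^3)=0$ is
\[
S=\{(0,0),(3,1)\}\cup\{(2,n)\mid n\ge1\}\cup\big((4,2)+\N^2\big).
\]
Here $\e=(2,1)$ and $\e+M=\{(5,2)\}\cup\{(4,n)\mid n\ge2\}\cup((6,3)+\N^2)$. Let $\pi$ be a
complete path that goes straight from $(0,0)$ to $(6,0)$ and then straight to $(6,3)$. The
three steps of Lemma \ref{count} are
\[
((2,0),1),\qquad ((3,0),1),\qquad ((6,2),2).
\]
The last one is witnessed by $(3,1)+(3,1)$. So $\nu(\pi)=2$, and $\{(2,\infty),(3,1)\}$ is a
system of representatives. Its elements are the values of $x$ and $y$.
\end{ex}

\section{Lower bounds from spaces of power series}

To bound $\edim(S)$ from below we have to construct proper good subsemigroups containing given
elements. We obtain them from vector spaces, which need not be closed under multiplication.

Let $K$ be an infinite field and $B=K[[t]]^d$. For $f\in B$, let $v(f)\in\ol\N^d$ be the vector
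of the orders of its components, and put $B(\p)=\{f\in B\mid v(f)\ge\p\}$. A $K$-subspace
$V\subseteq B$ is \emph{open} if it contains some $B(\cc)$, with $\cc\in\N^d$. We set
$\Val(V)=v(V)\cap\N^d$. We say that $S$ is a \emph{value semigroup} if $S=\Val(R)$ for an open
local $K$-subalgebra $(R,\m)$ of $B$, for some infinite field $K$. In this case $M=\Val(\m)$.

The following facts are standard.

\begin{lem}\label{spaces}
For any subspace $V\subseteq B$, the set $v(V)$ satisfies {\rm(G1)}, and it satisfies
{\rm(G2)} for pairs of elements with finite components. If $V$ is open, then $E=\Val(V)$ is a
good set, $\ol E=v(V)$, and $h_E(\p)=\dim_K V/(V\cap B(\p))$ for all $\p$.
\end{lem}

\begin{proof}
Let $f,g\in V$. We have $v(f+\lambda g)=v(f)\wedge v(g)$ for all but finitely many
$\lambda\in K$, which gives (G1). If the $i$-th components of $f$ and $g$ have the same finite
order, choose $\lambda\ne0$ that cancels their leading terms. Then $v(f+\lambda g)$ is as
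required in (G2).

Now let $B(\cc)\subseteq V$. For $f\in V$ and $\q$ large, $f+(t^{q_1},\dots,t^{q_d})$ is an
element of $V$ of value $v(f)\wedge\q$. It follows that $E$ is good and that
$v(V)\subseteq\ol E$. Conversely, let $\al\in\ol E$, let $\q$ be large and take $f\in V$ with
$v(f)=\al\wedge\q$. Replace by zero the components $f_j$ for which $\alpha_j=\infty$. This
changes $f$ by an element of $B(\cc)$ and gives an element of $V$ of value $\al$.

Finally, $(V\cap B(\p))/(V\cap B(\p+\uu_i))$ has dimension $1$ if $v(V)$ witnesses $(\p,i)$,
and dimension $0$ otherwise. Summing along a path gives the formula for $h_E$.
\end{proof}

\begin{prop}\label{lower}
Let $W\subseteq V$ be open subspaces of $B$ such that $\Val(V)=M$ and $M+M\subseteq\Val(W)$.
Then $\edim(S)\ge\dim_K V/W$.
\end{prop}

\begin{proof}
Let $\eta\subseteq\ol M$ have fewer than $\dim_K V/W$ elements. For each $\al\in\eta$, choose
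$f_{\al}\in V$ with $v(f_{\al})=\al$. Let $U\subsetneq V$ be the subspace spanned by $W$ and
the $f_{\al}$, and let $E=\Val(U)$. Then $E$ is a good set, $\eta\subseteq\ol E$, and
\[
E+E\subseteq M+M\subseteq\Val(W)\subseteq E\subseteq M .
\]
So $T=E\cup\{\zero\}$ is a good subsemigroup of $S$. If $B(\p)\subseteq W$, then
\[
h_E(\p)=\dim_K U/B(\p)<\dim_K V/B(\p)=h_M(\p).
\]
Hence $T\ne S$, and $\eta$ is not a system of representatives.
\end{proof}

Taking $V=\m$ and $W=\m^2$, we obtain the following inequality. For $d=2$ it is
\cite[Theorem 39]{MZ}.

\begin{cor}
If $S$ is the value semigroup of $(R,\m)$, then $\dim_K\m/\m^2\le\edim(S)$.
\end{cor}

With two branches, suitable vector spaces exist even when no ring does.

\begin{lem}\label{two}
Let $E\subseteq F$ be good sets of $\N^2$. There are open subspaces
$W\subseteq V\subseteq K[[t]]^2$ such that $\Val(W)=E$ and $\Val(V)=F$.
\end{lem}

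\begin{proof}
Let $G\subseteq\N^2$ be a good set, and let $A(G)$ be the set of absolute elements of $\ol G$.
Fix $a\in\N$ and suppose that $\ol G$ has an element with first component $a$. Among these
elements there is a largest one, $\be$. It is absolute, by the argument of Lemma
\ref{witness}. Any other one is of the form $\al=(a,b)\in G$ with $b<\beta_2$. Applying (G2)
to $\al$ and $\be\wedge\q$, for $\q$ large, we find $\eps=(a',b)\in G$ with $a'>a$. Then
$\al=\be\wedge\eps$ is not absolute. The same holds with the two components exchanged.
Therefore:
\begin{enumerate}
\item distinct elements of $A(G)$ never agree in a finite component;
\item every element of $G$ is the infimum of at most two elements of $A(G)$;
\item if $\cc+\N^2\subseteq G$, then $(a,\infty),(\infty,b)\in A(G)$ for all $a\ge c_1$ and
$b\ge c_2$.
\end{enumerate}

Choose arbitrary elements $f_{\be}\in B$ with $v(f_{\be})=\be$, for $\be\in A(G)$. Let $U$ be
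the space of all sums $\sum_{\be}\lambda_{\be}f_{\be}$ with $\lambda_{\be}\in K$, possibly
infinite. By 1, these sums converge and their leading terms cannot cancel. So the value of such
a sum is the infimum of the $\be$ with $\lambda_{\be}\ne0$, and it lies in $\ol G$. By 2 we get
$\Val(U)=G$, and by 3 we get $B(\cc)\subseteq U$.

Apply this construction to $G=F$, and call the resulting space $V$. Since
$A(E)\subseteq\ol F=v(V)$, we can then apply it to $G=E$ with all the $f_{\be}$ chosen in $V$.
Call the resulting space $W$. As $V$ is open, it contains the infinite sums of these elements.
Hence $W\subseteq V$.
\end{proof}

\section{Good semigroups of maximal embedding dimension}

We now compare the embedding dimension with the multiplicity. We start with the part that
holds for all local good semigroups.

\begin{teo}\label{upper}
Let $S\subseteq\N^d$ be a local good semigroup. Then $r=|\e|-\edim(S)$ is nonnegative, and
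\[
(r+2)M\subseteq\e+M .
\]
In particular, if $\edim(S)=|\e|$, then $M+M=\e+M$.
\end{teo}

\begin{proof}
By Corollary \ref{pathbound} we have $r\ge0$. Suppose that $\be^{(1)},\dots,\be^{(r+2)}\in M$
and that their sum is not in $\e+M$. Consider the partial sums
\[
\al^{(s)}=\be^{(1)}+\dots+\be^{(s)},\qquad s=2,\dots,r+2 .
\]
They belong to $M+M$. None of them belongs to $\e+M$, since $(\e+M)+M\subseteq\e+M$. As $S$ is
local, $\al^{(2)}\ll\dots\ll\al^{(r+2)}$.

Fix $s$. If $\e+M$ witnessed the step $(\al^{(s)},i)$ for every $i\in I$, then $\al^{(s)}$
would be the infimum of $d$ such witnesses, and it would lie in $\e+M$ by (G1). So there is an
index $i_s$ such that $(\al^{(s)},i_s)$ is not witnessed by $\e+M$. On the other hand, this
step is witnessed by $\al^{(s)}\in M+M$.

Since $\al^{(s)}+\uu_{i_s}\le\al^{(s+1)}$ for $s<r+2$, these $r+1$ steps lie on one complete
path $\pi$. Corollary \ref{pathbound} and \eqref{nu} give
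\[
\edim(S)\le\nu(\pi)\le|\e|-r-1,
\]
which contradicts the definition of $r$.
\end{proof}

We can now prove the conjecture \eqref{conj}. For $d=2$, the implication
2 $\Rightarrow$ 1 below is due to Maugeri and Zito \cite{MZ}.

\begin{teo}\label{main}
Let $S\subseteq\N^d$ be a local good semigroup. Assume that $d\le2$, or that $S$ is a value
semigroup. The following conditions are equivalent:
\begin{enumerate}
\item $\edim(S)=e_1+\dots+e_d$;
\item $M+M=\e+M$.
\end{enumerate}
\end{teo}

\begin{proof}
1 $\Rightarrow$ 2) This is contained in Theorem \ref{upper}.

2 $\Rightarrow$ 1) We claim that there are open subspaces $W\subseteq V$ with $\Val(V)=M$ and
$\Val(W)=\e+M$. For $d=2$ this is Lemma \ref{two}. If $S$ is the value semigroup of $(R,\m)$,
take $V=\m$ and $W=x\m$, where $x\in\m$ has value $\e$. This also covers $d=1$, since every
numerical semigroup is the value semigroup of a monomial curve.

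By Lemmas \ref{spaces} and \ref{count}, for $\p$ large we have
\[
\dim_K V/W=h_M(\p)-h_{\e+M}(\p)=|\e| .
\]
By hypothesis $M+M=\Val(W)$, so Proposition \ref{lower} gives $\edim(S)\ge|\e|$. The opposite
inequality holds by Theorem \ref{upper}.
\end{proof}

It remains to show that the assumption on $S$ cannot be removed. We use two finite sets
$E_0\subseteq F_0$ for which Lemma \ref{two} has no analogue. They are an adaptation of the
V\'amos matroid (see \cite{Ox}). In $\N^3$, let
\begin{align*}
E_0&=\{(0,0,0),\ (3,0,0),\ (0,3,0),\ (0,0,1)\},\\
F_0&=\{0,1\}^3\cup\{2\uu_i,\ 3\uu_i\mid i=1,2,3\}\cup\{(2,2,0),\ (2,0,2),\ (0,2,2)\}.
\end{align*}

\begin{lem}\label{blocks}
The sets $E_0$ and $F_0$ satisfy {\rm(G1)} and {\rm(G2)}.
\end{lem}

\begin{proof}
The set $E_0$ consists of the values of the nonzero elements of the space
\[
\{(x+yt^3,\ y+xt^3,\ x+y+xt)\mid x,y\in K\}.
\]
For $F_0$, consider the space of triples $(g_1,g_2,g_3)$ given by
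\[
g_i=x_i+x_0t+(x_j+x_l)t^2+x_jt^3,\qquad x_0,x_1,x_2,x_3\in K,
\]
where $(i,j,l)$ runs through the cyclic permutations of $(1,2,3)$. The elements with
$x_0\ne0$ give exactly the values in $\{0,1\}^3$. Let $x_0=0$. If none of $x_1,x_2,x_3$
vanishes, the value is $\zero$. If only $x_i$ vanishes, the value is $3\uu_i$ when
$x_j+x_l=0$, and $2\uu_i$ otherwise. If exactly $x_i$ and $x_j$ vanish, the value is
$2\uu_i+2\uu_j$. Thus $F_0$ is the set of values of the nonzero elements.

The statement now follows from Lemma \ref{spaces}. Indeed, the elements produced there by
(G1) and (G2) have at least one finite component, so they are values of nonzero vectors.
\end{proof}

\begin{teo}\label{counter}
For all $d\ge3$ and $k\ge1$ there is a local good semigroup $S\subseteq\N^d$ such that
$M+M=\e+M$, $|\e|=8kd$ and $\edim(S)\le|\e|-k$.
\end{teo}

\begin{proof}
For $(a,b,c)\in\N^3$, write $[a,b,c]=(a,b,c,c,\dots,c)\in\N^d$. Let $E$ and $F$ be the images
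of $E_0$ and $F_0$ under this map. Repeating a component preserves (G1) and (G2), so $E$ and
$F$ have these properties. Put
\[
\e=8k\,\one,\qquad \p_j=(28k+4j)\,\one\quad(0\le j<k).
\]
Let $M$ be the union of the following sets, which we call \emph{blocks}:
\[
\{\e\},\quad\{2\e\},\quad \p_j-\e+E\ \ (0\le j<k),\quad\{3\e\},\quad
\p_j+F\ \ (0\le j<k),\quad 4\e+\N^d .
\]
Let $S=M\cup\{\zero\}$.

\medskip
\noindent\textbf{Step 1: $S$ is a local good semigroup and $M+M=\e+M$.}
The components of the elements of $E$ and $F$ are at most $3$. So $\al\ll\be$ whenever the
block of $\al$ precedes the block of $\be$ in the list. In particular, two elements of $M$
that agree in some component lie in the same block. Each block satisfies (G1) and (G2), and
therefore $M$ is a good set.

Since $E\subseteq F$, we have $\e+M\subseteq M$. Consequently $2\e+M\subseteq\e+M$. Every
element of $M$ other than $\e$ and $2\e$ is at least $20k\,\one$. The sum of two such elements
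is at least $5\e$, so it lies in $\e+M$. Hence $M+M=\e+M\subseteq M$. We also note that
\begin{equation}\label{inter}
(M+M)\cap(\p_j+F)=\p_j+E\qquad(0\le j<k).
\end{equation}

\medskip
\noindent\textbf{Step 2: a set $\eta\subseteq I_A(S)$ with at most $|\e|-k$ elements.}
Choose a complete path $\pi$ that contains all the steps
\[
\sigma_{j,s}=(\p_j+s\uu_3,\,3),\qquad 0\le j<k,\quad s\in\{2,3\}.
\]
The step $\sigma_{j,s}$ is witnessed by $\p_j+[0,0,s]$, and every witness of it in $M$ lies in
$\p_j+F$. By \eqref{inter}, it is not witnessed by $M+M$. So these $2k$ steps are primitive. By
\eqref{nu}, $\pi$ has $|\e|$ primitive steps in all. For each of the other $|\e|-2k$, choose a
witness in $I_A(S)$. Let $\eta$ consist of these witnesses and of the $k$ elements
\[
\te_j=\p_j+[2,2,0],\qquad 0\le j<k .
\]

We check that $\te_j\in I_A(S)$. It is irreducible by \eqref{inter}. Suppose that
$\te_j=\be\wedge\ga$ with $\be,\ga\in\ol M$, and say that $\be$ has the same first component
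as $\te_j$. Then $\be\wedge\q\in\p_j+F$ for all large $\q$, and so $\be\in\p_j+F$. Since
$(2,2,0)$ is maximal in $F_0$, we get $\be=\te_j$. Hence $\te_j$ is absolute.

\medskip
\noindent\textbf{Step 3: $\eta$ is a system of representatives.}
Suppose that $T\subsetneq S$ is a good semigroup with $\eta\subseteq\ol T$. Consider the step
given by Theorem \ref{nakayama}. By the choice of $\eta$, it is one of the $\sigma_{j,s}$. The
functions $h_T$ and $h_S$ agree at its starting point, and hence also at $\p_j$. By Lemma
\ref{agree}, $T$ contains $\e$ and the block $\p_j-\e+E$. Taking sums, we get
$\p_j+E\subseteq T$. Thus $T$ contains
\[
\p_j+[3,0,0],\qquad\p_j+[0,3,0],\qquad\p_j+[2,2,0].
\]

We now apply (G2) in $T$ three times, always to the third component. Each resulting element
has the same first component as an element of $\p_j+F$, so it lies in this block.
\begin{itemize}
\item From $\p_j+[3,0,0]$ and $\p_j+[2,2,0]$ we obtain $\p_j+[2,0,c]\in T$ with $c>0$. By the
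definition of $F_0$, necessarily $c=2$.
\item From $\p_j+[0,3,0]$ and $\p_j+[2,2,0]$ we obtain, in the same way, $\p_j+[0,2,2]\in T$.
\item From $\p_j+[2,0,2]$ and $\p_j+[0,2,2]$ we obtain $\p_j+[0,0,3]\in T$.
\end{itemize}
But $\p_j+[2,0,2]$ witnesses $\sigma_{j,2}$, and $\p_j+[0,0,3]$ witnesses $\sigma_{j,3}$. This
contradicts the choice of the step. Therefore $\edim(S)\le|\eta|\le|\e|-k$.
\end{proof}

\begin{ex}
For $d=3$ and $k=1$, the semigroup of Theorem \ref{counter} is
\[
S=\{\zero,\ 8\cdot\one,\ 16\cdot\one,\ 24\cdot\one\}\cup(20\cdot\one+E_0)\cup
(28\cdot\one+F_0)\cup(32\cdot\one+\N^3).
\]
It has multiplicity $24$ and satisfies $M+M=\e+M$, while $\edim(S)\le23$. So it has maximal
embedding dimension in the sense of \cite{CD}, although its embedding dimension is smaller
than its multiplicity. By Theorem \ref{main}, it is not a value semigroup.
\end{ex}

\end{document}
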